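\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Sel}{Sel}
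\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}

\title{Square and non-square Selmer groups of CM Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11G10, 14K22}

\begin{document}

\begin{abstract}
Bell proved that the $p^\infty$--Selmer group of an abelian variety with complex multiplication over a number field $K$ has even corank. We study when the whole group has the form $H\oplus H$. If the maximal order acts, this holds for odd $p$. It also holds for $p=2$, unless $\sqrt{-1}\notin K$ and the CM field satisfies an explicit condition at $2$. We prove that this condition is sharp for a wide class of CM fields, and obtain absolutely simple counterexamples in every dimension $g\geq2$. For non-maximal orders there are counterexamples at every prime.
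\end{abstract}

\maketitle

\section*{Introduction}
Let us call an abelian group a \emph{double} if it is isomorphic to $H\oplus H$ for some $H$. An elliptic curve with complex multiplication defined over a number field $K$ has a $p^\infty$--Selmer group which is a double, for every $p$. This combines two separate facts. For any abelian variety $A/K$ we have
\begin{equation}\label{split}
 \Sel_{p^\infty}(A/K)\cong(\Q_p/\Z_p)^{\rk_p(A)}\oplus\Sha_{nd}(A)[p^\infty],
\end{equation}
where $\Sha_{nd}$ is the Tate--Shafarevich group modulo its divisible part. For a CM elliptic curve the first summand is a double by work of \v{C}esnavi\v{c}ius (\cite{Ces}), and the second because Cassels' pairing is alternating (\cite{Cas}).

Bell extended the first fact to all dimensions: $\rk_p(A)$ is even whenever $A/K$ has complex multiplication (\cite{Bell}, Theorem 1). Our aim is to strengthen this to a statement about the whole Selmer group. The argument for elliptic curves meets two obstacles. The pairing on $\Sha_{nd}$ depends on a polarisation, and may degenerate at primes dividing its degree. More seriously, Poonen and Stoll showed that it need not be alternating at $2$, even for a principal polarisation (\cite{PS}).

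The second obstacle turns out to be governed by the following condition. Let $M$ be a CM field with maximal totally real subfield $L$. We call $M$ \emph{exceptional} if both of the following hold:
\begin{itemize}
 \item[(E1)] $-1$ or $3$ is a norm from $M\otimes\Q_2$ to $L\otimes\Q_2$;
 \item[(E2)] some prime $\fq\mid2$ of $L$ of odd residue degree has positive even exponent in the discriminant of $M/L$.
\end{itemize}
Imaginary quadratic fields are not exceptional, and neither is any $M$ which is unramified over $L$ above $2$. The field $\Q(\zeta_8)$ is exceptional.

\begin{theorem}\label{main}
Let $A/K$ have complex multiplication by $M$, with $\cO_L\subset\End_K(A)$.
\begin{itemize}
 \item[(i)] For odd $p$, the group $\Sel_{p^\infty}(A/K)$ is a double.
 \item[(ii)] The group $\Sel_{2^\infty}(A/K)$ is a double, or the direct sum of a double and $\Z/2\Z$.
 \item[(iii)] Suppose that $\cO_M\subset\End_K(A)$. If $\sqrt{-1}\in K$, or if $M$ is not exceptional, then $\Sel_{2^\infty}(A/K)$ is a double.
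\end{itemize}
\end{theorem}

Every abelian variety with complex multiplication by $M$ is $K$-isogenous to one on which $\cO_M$ acts, so taking coranks gives back Bell's theorem. That theorem is one of our ingredients. Parts (i) and (ii) follow quickly from it and from known facts about polarisations; the new work is in part (iii) and in the two theorems below.

One would like to say that the Selmer group is a double for every CM abelian variety, with no further conditions. This is false, and (E1) and (E2) are the right conditions.

\begin{theorem}\label{converse}
Let $M$ be a CM field. Suppose that some prime number divides the discriminant of $M$ exactly once, or that $M$ is quartic and not biquadratic. Then the following are equivalent.
\begin{itemize}
 \item[(a)] $M$ is exceptional.
 \item[(b)] There is a number field $K$, and an abelian variety $A/K$ with complex multiplication by $M$ and $\cO_M\subset\End_K(A)$, such that $\Sel_{2^\infty}(A/K)$ is not a double.
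\end{itemize}
In this case $A$ can be taken absolutely simple and principally polarised, with $\#\Sha_{nd}[2^\infty]$ equal to twice a square for exactly half of its quadratic twists.
\end{theorem}

Exceptional fields of this kind exist in every degree $2g\geq4$ (Remark \ref{exist}). For the few words of caution needed about other fields, see Remark \ref{biquad}: without some global hypothesis on $M$, (a) does not imply (b). A concrete counterexample, with multiplication by $\Z[\zeta_8]$ over $\Q(\sqrt{-2})$, is the Jacobian of
\begin{equation}\label{curve}
 y^2=(\sqrt{-2}-1)(x^2+1)(x^4-x^3-6x^2+x+1).
\end{equation}
Here $\#\Sha_{nd}[2^\infty]$ is twice a square throughout the isogeny class (Example \ref{example}).

The hypotheses on the endomorphism ring in Theorem \ref{main} are also needed.

\begin{theorem}\label{orders}
For every prime $p$ there is a number field $K\ni\sqrt{-1}$, and an abelian variety $A/K$ with complex multiplication, such that $\#\Sha_{nd}(A)[p^\infty]$ is $p$ times a square. For $p=2$ we can take $A$ to be a principally polarised surface, with $\cO_L\subset\End_K(A)$ and $M$ not exceptional.
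\end{theorem}

Tate--Shafarevich groups of non-square order over $\Q$ were found by Poonen and Stoll (\cite{PS}), Stein (\cite{Stein}), Keil (\cite{Keil}) and Konstantinou (\cite{Kon}). These do not bear directly on our question, since complex multiplication is never defined over $\Q$. Our examples for odd $p$ adapt Stein's construction, and those in Theorems \ref{converse} and \ref{orders} for $p=2$ use a theorem of Morgan on quadratic twists (\cite{Morgan}).

A proof of the finiteness of Tate--Shafarevich groups has recently been announced by OpenAI (see the account in \cite{Geh}, Section 1). Finiteness would subsume Bell's theorem, as the Mordell--Weil rank is even, but it does not determine the shape of the second summand in \eqref{split}. We do not use it. It would remove the proviso in the last sentence of the following consequence of Theorem \ref{main}.

\begin{corollary}\label{cor}
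Let $A/K$ have complex multiplication by $M$, with $\cO_M\subset\End_K(A)$. Suppose that $\sqrt{-1}\in K$ or that $M$ is not exceptional. Then for all $n\geq1$ the group $\Sha(A)[n]$ is a double, and $\#\Sel_n(A/K)/\#A(K)[n]$ is a square. If $\Sha(A)$ is finite, its order is a square.
\end{corollary}

\subsection*{Notation}
We write $G_K$ for the absolute Galois group of $K$, $\hat A$ for the dual of $A$, and $T_pA$ for its Tate module. Isogenies and polarisations are defined over the ground field. The Pontryagin dual of $\Sel_{p^\infty}(A/K)$, tensored with $\Q_p$, is $\mathcal X_p(A)$. Its dimension is $\rk_p(A)$.

Complex conjugation on $M$ is $x\mapsto\bar x$, and $Nx=x\bar x$. We put $\fO=\cO_M\otimes\Z_2$ and $\fo=\cO_L\otimes\Z_2$. Their components at a prime $\fq\mid2$ of $L$ are $\fO_\fq$ and $\fo_\fq$. Finally,
\[ \Gamma=\{u\in\fO^\times: Nu\in\Z_2^\times\}. \]

\begin{definition}[Complex multiplication]
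As in \cite{Bell}, $A/K$ has complex multiplication by a CM field $M$ if $M\subset\End_K(A)\otimes\Q$, $[M:\Q]=2\dim A$, and the Rosati involution of some polarisation restricts to complex conjugation on $M$. We call such a polarisation \emph{compatible}.
\end{definition}

If $\cO_M$ acts on $A$, then $T_2A$ is free of rank one over $\fO$, and $G_K$ acts on it by a character $\rho$. By the Weil pairing $N\rho$ is the cyclotomic character, so $\rho$ takes values in $\Gamma$.

\begin{definition}[Quadratic refinement]
Let $e:V\times V\to\{\pm1\}$ be an alternating pairing, possibly degenerate, on a finite $\F_2$-vector space. A quadratic refinement of $e$ is a map $q:V\to\{\pm1\}$ with $q(x+y)=q(x)q(y)e(x,y)$.
\end{definition}

\section{Polarisations and pairings}
A polarisation $\lambda$ turns the Cassels--Tate pairing into a pairing $\langle x,y\rangle_\lambda=\langle x,\lambda y\rangle$ on $\Sha_{nd}(A)$. In the same way it gives a Weil pairing $e^\lambda$ on $A[2]$. We need the following known results.

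\begin{theorem}[Tate, Flach, Poonen--Stoll, Poonen--Rains]\label{CT}
The pairing $\langle\ ,\ \rangle_\lambda$ is antisymmetric, and it is non-degenerate on $\Sha_{nd}(A)[p^\infty]$ if $p\nmid\deg\lambda$. Endomorphisms fixed by the Rosati involution are self-adjoint for it. If $e^\lambda$ has a $G_K$-invariant quadratic refinement, then $\langle\ ,\ \rangle_\lambda$ is alternating.
\end{theorem}

For the first two sentences see \cite{Tate}, \cite{Flach} and \cite{Milne}, Section I.6. For the last, an invariant refinement gives a symmetric line bundle over $K$ which induces $\lambda$ (\cite{PR}, Section 3.4), and then the pairing is alternating (\cite{Tate}; \cite{PS}, Theorem 5).

\begin{lemma}\label{algebra}
Let $X$ be a finite abelian $p$-group with a non-degenerate antisymmetric pairing to $\Q/\Z$. If $p$ is odd, or the pairing is alternating, then $X$ is a double. Otherwise $X$ is a double or the direct sum of a double and $\Z/2\Z$.
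\end{lemma}
\begin{proof}
We recall the standard argument. Let $p^k>1$ be the exponent of $X$, and choose $x,y$ with $\langle x,y\rangle$ of order $p^k$. If $p^k>2$ or the pairing is alternating, then $\langle x,x\rangle$ and $\langle y,y\rangle$ have smaller order. So $x$ and $y$ span a copy of $(\Z/p^k\Z)^2$ on which the pairing is non-degenerate, and we can pass to its orthogonal complement. This process ends with $0$, or in the remaining case with an $\F_2$-vector space.
\end{proof}

The next lemma is familiar from the theory of Hilbert--Blumenthal abelian varieties (cf.\ \cite{Rap}).

\begin{lemma}\label{pol}
Let $A/K$ have complex multiplication by $M$, with $\cO_L\subset\End_K(A)$.
\begin{itemize}
 \item[(i)] For each $p$, $A$ has a compatible polarisation of degree prime to $p$.
 \item[(ii)] If $\cO_M$ acts on $A$ and $M/L$ ramifies at some finite prime, then $A$ is $K$-isogenous to a variety with an action of $\cO_M$ and a compatible principal polarisation.
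\end{itemize}
\end{lemma}
\begin{proof}
Embed $K$ in $\mathbb C$. Then $\Lambda=H_1(A(\mathbb C),\Z)$ is a projective $\cO_L$-module of rank $2$. The Riemann form of a compatible polarisation $\lambda$ is $\Tr_{L/\Q}\circ h$, for an $\cO_L$-linear map $h:\bigwedge^2_{\cO_L}\Lambda\to L$. Write the image of $h$ as $\mathfrak c\mathfrak d^{-1}$, where $\mathfrak d$ is the different of $L$. Then $\deg\lambda=[\cO_L:\mathfrak c]^2$. For totally positive $a\in\mathfrak c^{-1}$, the map $\lambda a$ is again a compatible polarisation, with ideal $a\mathfrak c$. We can choose $a$ so that this is prime to $p$, proving (i).

In (ii), $M$ is not contained in the narrow Hilbert class field of $L$. So by class field theory $N_{M/L}\mathfrak b=a\mathfrak c$ for some ideal $\mathfrak b\subset\cO_M$ and totally positive $a$. The form $ah$ on $\mathfrak b^{-1}\Lambda$ has image $\mathfrak d^{-1}$, so $\lambda a$ induces a principal polarisation of $A/A[\mathfrak b]$.
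\end{proof}

\section{Quadratic refinements}
Fix a prime $\fq\mid2$ of $L$, and let $d$ be its exponent in the discriminant of $M/L$. Write $\fO_\fq=\fo_\fq\oplus\fo_\fq\theta$, and put $t=\theta+\bar\theta$ and $n=N\theta$. For $x=a+b\theta$ and $y=a'+b'\theta$ let $\det(x,y)=ab'-a'b$. We have
\begin{equation}\label{polar}
 N(x+y)-Nx-Ny=t(ab'+a'b)+2(aa'+nbb').
\end{equation}

If $d=0$, we choose $\theta$ with $t=1$. If $d>0$, we take $\theta$ to be a uniformiser, and write $v$ for the valuation with $v(\theta)=1$. Elements of $\fo_\fq$ then have even valuation; put $v(2)=2e$. Since $d=v(\theta-\bar\theta)=v(2\theta-t)$, there are two possibilities:
\[ d=2e+1,\qquad\text{or}\qquad d=v(t)\text{ is even and }2\leq d\leq2e. \]

\begin{lemma}\label{close}
Suppose $d>0$. If $u\in\fO_\fq^\times$ and $Nu\equiv1\pmod4$, then $v(u-1)\geq d-1$.
\end{lemma}
\begin{proof}
Write $u-1=z=a+b\theta$, and suppose that $m=v(z)\leq d-2$. As $v(b\theta)\geq m$, the element $z+\bar z=2z+b(\bar\theta-\theta)$ has valuation at least $m+d-1>2m$. So $Nu-1=z+\bar z+z\bar z$ has valuation $2m$. This is less than $4e=v(4)$, a contradiction.
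\end{proof}

\begin{lemma}\label{refine}
Let $\psi$ be a character of $\fo_\fq/2\fo_\fq$, and $G$ a subgroup of $\fO_\fq^\times$ with $N(G)\subset\Z_2^\times$. If $d$ is positive and even, assume that $N(G)\subset1+4\Z_2$. Then the pairing $\psi(\det(x,y))$ on $\fO_\fq/2\fO_\fq$ has a $G$-invariant quadratic refinement.
\end{lemma}
\begin{proof}
If $d=0$, then $q(x)=\psi(Nx)$ works by \eqref{polar}.

If $d=2e+1$, then by Lemma \ref{close} the elements of norm $1$ modulo $4$ act trivially. So $G$ acts through a cyclic group, generated by $u$ say. This case is known (cf.\ \cite{PR}, Proposition 3.6), and the argument is short. Take any refinement, such as $q(a+b\theta)=\psi(ab)$. Then $x\mapsto q(ux)/q(x)$ is a character which is trivial on $\ker(u-1)$. It therefore equals $\kappa((u-1)x)$ for some character $\kappa$ of $\fO_\fq/2\fO_\fq$, and $q\kappa$ is invariant.

Now let $d$ be positive and even, so that $t$ divides $2$. We may take $G$ to be the group of all units with norm in $1+4\Z_2$; in particular $-1\in G$. Extend $\psi$ to an additive character $L_\fq\to\mathbb C^\times$, and put
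\[ q_1(x)=\psi(Nx/t)\qquad(x\in\fO_\fq). \]
This function is $G$-invariant because $4/t\in2\fo_\fq$. By \eqref{polar},
\[ \frac{q_1(x+y)}{q_1(x)q_1(y)}=\psi(\det(x,y))\,\beta(x,y),\qquad \beta(x,y)=\psi\Bigl(\frac{2(aa'+nbb')}{t}\Bigr). \]
We must remove the factor $\beta$ without losing invariance.

Let $I=\theta^{d-1}\fO_\fq$. If $a+b\theta\in I$, then $v(a)\geq d$ and $v(nb)\geq d$, so $t$ divides $a$ and $nb$. Hence $\beta$ is a symmetric bimultiplicative pairing on $\fO_\fq/I$. As a $2$-cocycle it defines an abelian extension of $\fO_\fq/I$ by the divisible group $\mathbb C^\times$, which must split. So there is a function $q_2:\fO_\fq/I\to\mathbb C^\times$ with $q_2(x+y)=q_2(x)q_2(y)\beta(x,y)$. By Lemma \ref{close}, $G$ acts trivially on $\fO_\fq/I$. Therefore $q=q_1/q_2$ is a $G$-invariant function on $\fO_\fq$ with
\[ q(x+y)=q(x)q(y)\psi(\det(x,y)). \]
Taking $y=-x$ and using invariance under $-1$ gives $q(x)^2=1$. It follows that $q(x+2y)=q(x)q(y)^2=q(x)$. So $q$ descends to the required refinement.
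\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{split} and Bell's theorem, it is enough to prove the statements for $X=\Sha_{nd}(A)[p^\infty]$. Choose a compatible polarisation $\lambda$ of degree prime to $p$, by Lemma \ref{pol}. Then (i) and (ii) follow from Theorem \ref{CT} and Lemma \ref{algebra}.

For (iii), decompose the $\fo$-module $X$ as $\bigoplus_{\fq\mid2}X_\fq$. The summands are orthogonal, as $\cO_L$ is self-adjoint, so the pairing is non-degenerate on each of them. We show that each is a double. The ring $\fo_\fq$ contains the ring of integers of the unramified extension of $\Q_2$ of degree $f$, where $f$ is the residue degree of $\fq$. So $X_\fq$ is a sum of groups $(\Z/2^k\Z)^f$, and we are done if $f$ is even.

Suppose $f$ is odd, and let $G$ be the projection of $\rho(G_K)$ to $\fO_\fq^\times$. We claim that $G$ satisfies the hypothesis of Lemma \ref{refine}. If $\sqrt{-1}\in K$, the cyclotomic character $N\rho$ is trivial modulo $4$. The same is true if (E1) fails, since a $2$-adic integer congruent to $3$ modulo $4$ is a square times $-1$ or $3$. If (E2) fails, then $d$ is zero or odd. This proves the claim.

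Choose a totally positive $a\in\cO_L$ which is a unit at $\fq$ and is divisible by $2$ in $\fo_{\fq'}$ for all other $\fq'\mid2$. Identify $A[2]$ with $\fO/2\fO$. In the notation of the proof of Lemma \ref{pol},
\[ e^{\lambda a}(x,y)=(-1)^{\Tr(ah(x,y))}. \]
This factors through $\fO_\fq/2\fO_\fq$, where it has the form $\psi(\det(x,y))$. So it has a $G_K$-invariant refinement by Lemma \ref{refine}, and $\langle\ ,\ \rangle_{\lambda a}$ is alternating by Theorem \ref{CT}. It is non-degenerate on $X_\fq$, because $a$ acts invertibly there. By Lemma \ref{algebra}, $X_\fq$ is a double.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The rank $r$ of $A(K)$ is even, since $A(K)\otimes\Q$ is an $M$-vector space. So $\Sha(A)[p^\infty]\cong(\Q_p/\Z_p)^{\rk_p(A)-r}\oplus\Sha_{nd}(A)[p^\infty]$ is a double for all $p$, and hence so is $\Sha(A)[n]$. Finally $\#\Sel_n(A/K)=n^r\cdot\#A(K)[n]\cdot\#\Sha(A)[n]$.
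\end{proof}

\begin{remark}
If $\sqrt{-1}\in K$, then Lemma \ref{refine} applies at every $\fq\mid2$, whatever its residue degree. So whenever $\cO_M$ acts on $A/K$, every compatible polarisation is induced by a symmetric line bundle defined over $K(\sqrt{-1})$.
\end{remark}

\section{Exceptional fields}
We say that a property holds for \emph{exactly half} of the quadratic twists of $A/K$ if, for all sufficiently large $B$, it holds for $A^\chi$ for exactly half of the characters $\chi:G_K\to\{\pm1\}$ which ramify only at primes of norm less than $B$.

\begin{theorem}[\cite{Morgan}, Theorem 1.1(ii)]\label{morgan}
Let $A/K$ be principally polarised. If the map $G_K\to\Z/2\Z$, $\sigma\mapsto\dim_{\F_2}A[2]^\sigma$, is not a homomorphism, then $\dim_{\F_2}\Sel_2$ is even for exactly half of the quadratic twists of $A$.
\end{theorem}

\begin{corollary}\label{half}
Suppose in addition that $A$ has complex multiplication, with $\cO_L\subset\End_K(A)$. Then $\#\Sha_{nd}[2^\infty]$ is twice a square for exactly half of the quadratic twists of $A$.
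\end{corollary}
\begin{proof}
The twists have the same endomorphisms and the same $2$-torsion as $A$, and
\[ \dim\Sel_2(A^\chi/K)=\dim A(K)[2]+\rk_2(A^\chi)+\dim\Sha_{nd}(A^\chi)[2]. \]
The middle term on the right is even by Bell's theorem, so the last is odd for exactly half of the twists. Now apply Theorem \ref{main}(ii).
\end{proof}

To use this, we first show that its hypothesis holds if the image of $\rho$ is as large as possible, and then construct an abelian variety with such an image.

\begin{lemma}\label{nothom}
If $M$ is exceptional, the map $\epsilon:\Gamma\to\Z/2\Z$, $u\mapsto\dim_{\F_2}(\fO/2\fO)^u$, is not a homomorphism.
\end{lemma}
\begin{proof}
Let $\fq$ be as in (E2), and use the notation of Section 2. As the residue degree is odd, the contribution of $\fO_\fq$ to $\epsilon(u)$ is $\min(v(u_\fq-1),2e)$ modulo $2$. Let $U\subset\Gamma$ be the group of elements of norm $1$ which are trivial away from $\fq$. It contains $w=\theta/\bar\theta$. Since $v(w-1)=d-1$ is odd and less than $2e$, we have $\epsilon(w)=1$.

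By (E1) there is $u\in\Gamma$ with $Nu\equiv3\pmod4$. Any such $u$ has $v(u_\fq-1)<2e$, because $N(1+2z)=1+2(z+\bar z)+4Nz$ lies in $1+2\fq\fo_\fq$ for $z\in\fO_\fq$. Choose $u$ so that $m=v(u_\fq-1)$ is maximal. We will show that $\epsilon(uw)=\epsilon(u)$, which proves the lemma. Only the $\fq$-components need to be compared.

If $m\leq d-1$, then $v(u_\fq w-1)\geq m$, and equality holds by maximality.

If $m\geq d$, then $v(u_\fq w-1)=d-1$, so we need $m$ to be odd. For $y\in\fo_\fq$, the group $U$ contains
\[ w_y=\frac{1+y\theta}{1+y\bar\theta}=1+\frac{y(\theta-\bar\theta)}{1+y\bar\theta}. \]
The rings $\fo_\fq$ and $\fO_\fq$ have the same residue field. So if $m$ were even, we could choose $y$ with $y(\theta-\bar\theta)\equiv1-u_\fq\pmod{\theta^{m+1}}$. Then $v(u_\fq w_y-1)>m$, contrary to maximality.
\end{proof}

The construction uses two classical results. The first is Casselman's theorem (\cite{Shimura}, Theorem 6; \cite{CCO}, Theorem 2.5.2). Let $\Phi$ be a CM type of $M$, with reflex field $M'$ and reflex norm $N_\Phi$, and let $K/M'$ be a finite extension. Suppose $\alpha_K:\Ad_K^\times\to M^\times$ is a homomorphism with open kernel which equals $N_\Phi\circ N_{K/M'}$ on $K^\times$. Then there is $A/K$ with complex multiplication by $M$, of type $\Phi$, such that the Artin symbol of an id\`ele $y$ acts on $T_2A$ by $\alpha_K(y)N_\Phi(N_{K/M'}y)_2^{-1}$.

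The second is Tate--Nakayama duality (\cite{Tori}; \cite{Kot}, Sections 1 and 2). For a torus $\bS$ over a $p$-adic field $F$, it identifies $H^1(F,\bS)$ with the torsion in the coinvariants $X_*(\bS)_{G_F}$. This is functorial in $\bS$, and corestriction corresponds to the natural projection. For $\bS$ over $\Q$, the local maps add up to give an exact sequence
\begin{equation}\label{TN}
 H^1(\Q,\bS)\longrightarrow\bigoplus_\nu H^1(\Q_\nu,\bS)\xrightarrow{\ \inv\ }X_*(\bS)_{G_\Q}.
\end{equation}

\begin{lemma}\label{image}
Suppose that some prime $r$ divides the discriminant of $M$ exactly once, or that $M$ is quartic and not biquadratic. Then there is a number field $K$, and an absolutely simple $A/K$ with complex multiplication by $M$ and $\cO_M\subset\End_K(A)$, such that $\Z_2^\times\cdot\rho(G_K)=\Gamma$.
\end{lemma}
\begin{proof}
Let $[M:\Q]=2g$. Call a permutation of $\Hom(M,\bar\Q)$ a \emph{flip} if it exchanges one pair of conjugate embeddings and fixes the others. In the first case $r$ is odd, and each inertia group above $r$ acts through a single transposition. This commutes with complex conjugation, so it is a flip. Conjugating, we see that each of the $g$ flips generates the image of an inertia group above $r$. Hence $G_\Q$ permutes the $2^g$ CM types transitively. This also holds in the quartic case, where some element of $G_\Q$ acts on the embeddings as a $4$-cycle. In particular no type is lifted from a proper CM subfield, so abelian varieties of any of these types are absolutely simple. Fix a type $\Phi$.

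\emph{Step 1: the kernel of the reflex norm.} Let $\bT\subset\Res_{M/\Q}\Gm$ be the torus defined by $Nx\in\Gm$. Write $\bT(\Z_\ell)=\bT(\Q_\ell)\cap(\cO_M\otimes\Z_\ell)^\times$, so that $\bT(\Z_2)=\Gamma$. Let $\bR=\Res_{M'/\Q}\Gm$. By transitivity, $X_*(\bR)$ is free on symbols $[\Psi]$ indexed by all the CM types. The map $N_\Phi:\bR\to\bT$ sends $[\Psi]$ to the indicator function of $\Psi$, and these functions span $X_*(\bT)$. So we have an exact sequence of tori
\begin{equation}\label{tori}
 1\longrightarrow\bS\longrightarrow\bR\xrightarrow{\ N_\Phi\ }\bT\longrightarrow1.
\end{equation}
The lattice $X_*(\bS)$ is spanned by the elements $D-D'$, where
\[ D=[\Psi]+[ss'\Psi],\qquad D'=[s\Psi]+[s'\Psi], \]
for a type $\Psi$ and distinct flips $s,s'$. Indeed these elements lie in the kernel. Modulo them, every symbol is a combination of $[\Phi]$ and the $g$ symbols $[s\Phi]$, whose images are linearly independent. By Hilbert's Theorem 90, the connecting map of \eqref{tori} is an isomorphism
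\[ \delta:\bT(F)/N_\Phi\bR(F)\longrightarrow H^1(F,\bS) \]
for every field $F\supset\Q$.

\emph{Step 2: local units.} Suppose that an inertia group above a prime $r$ preserves the set $\{D,D'\}$ and acts non-trivially on it. We claim that $D-D'=\inv\delta(b)$ for some $b\in\bT(\Z_r)$.

Let $F/\Q_r$ be a finite unramified extension such that $G_F$ and its inertia group have the same image in the permutations of $\Hom(M,\bar\Q)$. Then $\Z D\oplus\Z D'$ is the cocharacter lattice of $\Res_{F'/F}\Gm$, for a ramified quadratic extension $F'/F$. This gives a morphism from
\[ 1\longrightarrow\bS_0\longrightarrow\Res_{F'/F}\Gm\xrightarrow{\ N_{F'/F}\ }\Gm\longrightarrow1 \]
to the sequence \eqref{tori} over $F$. Here $X_*(\bS_0)=\Z(D-D')$, and the map $\mu:\Gm\to\bT$ is the common image of $D$ and $D'$. As $F'/F$ is ramified, some unit $z$ of $F$ is not a norm. Its class in $H^1(F,\bS_0)\cong\Z/2\Z$ is the generator $D-D'$. So $b=N_{F/\Q_r}\mu(z)$ proves the claim.

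In the first case of the lemma, the claim applies to every generator $D-D'$ with the given odd prime $r$, as $s$ exchanges $D$ and $D'$. In the quartic case there is only one set $\{D,D'\}$, and $G_\Q$ acts on it through a non-trivial quadratic character. We then take for $r$ a prime at which this character ramifies. Possibly $r=2$, but now $D=[\Psi]+[\bar\Psi]$, so $\mu$ is the inclusion of the scalars and $b\in\Z_r^\times$.

\emph{Step 3: globalising.} Let $\gamma\in\Gamma$. By Step 2 there is $b\in\bT(\Z_r)$, scalar if $r=2$, with $\inv\delta(\gamma)+\inv\delta(b)=0$. View $\gamma b$ as an element of $\bT(\Ad_\Q)$ which is $1$ away from $2$ and $r$. By \eqref{TN} there is $\alpha\in\bT(\Q)$ such that $\alpha(\gamma b)^{-1}$ is a reflex norm at every place. At almost all places it is the reflex norm of a unit, by Lang's theorem for the connected group $\bS$. Thus
\begin{equation}\label{global}
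 N_\Phi(x)=\alpha\cdot(\gamma b)^{-1}\qquad\text{for some }x\in\Ad_{M'}^\times.
\end{equation}

\emph{Step 4: the abelian variety.} Fix a prime $\ell_0\nmid2r$, and let $W\subset\prod_\ell\bT(\Z_\ell)$ consist of the elements congruent to $1$ modulo $\ell_0$. An element of $\bT(\Q)\cap W$ is a unit of absolute value $1$ at every infinite place, hence a root of unity, hence $1$. Let $\mathcal H$ be the group of $x\in\Ad_{M'}^\times$ for which the finite part of $N_\Phi(x)$ lies in $\bT(\Q)W$. For $x\in\mathcal H$, write this finite part uniquely as $\alpha(x)u(x)^{-1}$, with $\alpha(x)\in\bT(\Q)$ and $u(x)\in W$. Then $\mathcal H$ is open and contains $M'^\times$. The homomorphism $\alpha$ has open kernel and equals $N_\Phi$ on $M'^\times$.

Let $K/M'$ be the class field of $\mathcal H$, and apply Casselman's theorem to $\alpha\circ N_{K/M'}$. After an isogeny, $\cO_M$ acts on the resulting $A$. Since $\mathcal H=M'^\times N_{K/M'}\Ad_K^\times$ and $u$ is trivial on $M'^\times$, we have $\rho(G_K)=\{u(x)_2:x\in\mathcal H\}$. By \eqref{global}, this contains a $\Z_2^\times$-multiple of each $\gamma\in\Gamma$.
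\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main}(iii) shows that (b) implies (a). Suppose $M$ is exceptional, and take $A/K$ as in Lemma \ref{image}. By (E2) and Lemma \ref{pol}(ii) we may assume that $A$ is principally polarised. Elements of $\Z_2^\times$ act trivially on $A[2]=\fO/2\fO$, so $G_K$ and $\Gamma$ have the same image in $\mathrm{Aut}(A[2])$. By Lemma \ref{nothom}, Corollary \ref{half} applies to $A$ and to each of its quadratic twists. Replacing $A$ by a twist for which $\#\Sha_{nd}[2^\infty]$ is twice a square finishes the proof.
\end{proof}

\begin{example}\label{example}
Let $\pi=\sqrt{-2}$ and $K=\Q(\pi)$. Let $C/K$ be the genus $2$ curve \eqref{curve}, and $J$ its Jacobian. In weighted homogeneous coordinates $C$ is $y^2=(\pi-1)f(x,z)$, where
\[ 8f=ww'\bigl((4-i)w^4+(4+i)w'^4\bigr),\qquad w=z+ix,\quad w'=z-ix. \]
The substitution $(x,z)\mapsto(x+z,z-x)$ multiplies $w$ by $1+i$ and $w'$ by $1-i$, so it multiplies $f$ by $-8$. Hence
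\[ (x,y,z)\longmapsto(x+z,\,2\pi y,\,z-x) \]
is an automorphism of $C$ over $K$. Its fourth power sends $(x,y,z)$ to $(-4x,64y,-4z)$, which is the hyperelliptic involution. So $J/K$ has complex multiplication by $\Q(\zeta_8)$, with $\Z[\zeta_8]\subset\End_K(J)$.

By \cite{PS}, Theorem 8 and Corollary 12, $\#\Sha_{nd}(J)[2^\infty]$ is twice a square precisely when the number of places $\nu$ at which $C$ has no $K_\nu$-rational divisor of degree $1$ is odd. We show that $(\pi-1)$ is the only such place.
\begin{itemize}
 \item The infinite place is complex. Away from $2$, $17$ and $\pi-1$, the formula for $f$ shows that $C$ has good reduction, so it has a divisor of degree $1$.
 \item Above $17$ there is a point with $x=\sqrt{-1}$, $y=0$, $z=1$.
 \item At $\pi$, take $x=\pi$ and $z=1$. We get $y^2=23-14\pi=(1-\pi)^2+12(2-\pi)$. The last term is divisible by $4\pi$, so this is soluble.
 \item At $\pi-1$ the residue field is $\F_3$, over which $x^2+1$ and $x^4-x^3+x+1$ are irreducible. So in any extension of odd degree, $f(x,z)$ is a unit for coprime integers $x,z$, and $(\pi-1)f(x,z)$ has odd valuation. There is therefore no point of odd degree.
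\end{itemize}

A Frobenius element $\sigma$ at $\pi-1$ permutes the roots of $f$ with cycle type $(2,4)$. Viewing $J[2]$ as the even sets of roots modulo complements, we find $\dim J[2]^\sigma=1$. So $\rho(\sigma)-1$ is a uniformiser of $\Z_2[\zeta_8]$, and generates this ring. Every $G_K$-stable lattice in $T_2J\otimes\Q_2$ is then of the form $(1-\zeta_8)^kT_2J$. It follows that any abelian variety $K$-isogenous to $J$ admits an isogeny of odd degree from $J$, and has the same $\Sha[2^\infty]$.
\end{example}

\begin{remark}\label{exist}
Let $g\geq2$, and let $F/\Q_2$ be totally ramified of degree $g$. The units of $F$ modulo squares form an $\F_2$-space of dimension $g+1$, and the condition $(-1,w)=1$ on the Hilbert symbol cuts out a subspace of dimension at least $2$. So some unit $w$ satisfies this condition and has $F(\sqrt w)/F$ ramified. The discriminant exponent of this extension is even, as $w$ is a unit. By weak approximation there is a totally real field $L$ with $L\otimes\Q_2=F$, in which $3$ splits completely. Choose a totally negative $\Delta\in L$ close to $w$, with valuation $1$ at one prime above $3$ and $0$ at the others. Then $M=L(\sqrt\Delta)$ is exceptional, and $3$ divides its discriminant exactly once. So Theorem \ref{converse} gives counterexamples in every dimension $g\geq2$.
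\end{remark}

\begin{remark}\label{biquad}
The global hypothesis in Theorem \ref{converse} cannot simply be deleted. Take $M=\Q(\sqrt{-5},\sqrt{-6})$, with $L=\Q(\sqrt{30})$. Here $2$ is totally ramified, $M=L(\sqrt{-5})$, and the symbol $(-1,-5)$ is trivial over every quadratic extension of $\Q_2$. So $M$ is exceptional.

Each CM type is lifted from $k=\Q(\sqrt{-5})$ or $k=\Q(\sqrt{-6})$. By the main theorem of complex multiplication, each value of $\rho$ is $\alpha x_2^{-1}$, where $x$ is an id\`ele of $k$, $\alpha\in M^\times$, $N\alpha\in\Q$ and $\alpha\cO_M=x\cO_M$. The ratio of $\alpha$ to its conjugate over $k$ is a root of unity, so $\alpha$ lies in $k$ or in $\sqrt{30}\,k$. The second option would give $\alpha$ odd valuation at a prime above $3$ or $5$ which ramifies in $M/k$, and this is impossible. So if $\cO_M$ acts on $A$, then $G_K$ acts on $A[2]$ through the cyclic group $(\cO_k/2\cO_k)^\times$. There is then an invariant refinement, as in Lemma \ref{refine}, and $\Sel_{2^\infty}(A/K)$ is a double. We do not classify the exceptional fields for which this happens.
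\end{remark}

\section{Non-maximal orders}
For a homomorphism with finite kernel and cokernel, write $z(\cdot)=\#\ker/\#\coker$. Let $\phi:X\to Y$ be an isogeny of $p$-power degree over $K$. Following \cite{DD}, let $Q(\phi)$ be the order of its cokernel on Mordell--Weil groups modulo torsion, multiplied by the order of its kernel on the divisible part of $\Sha$. Then $Q$ is multiplicative in compositions, and for $X=Y$ we have $\ord_pQ(\phi)=\ord_p\det(\phi\,|\,\mathcal X_p(X))$. We use the Cassels--Tate isogeny formula in the following form (\cite{DD}, Theorem 4.3 and its proof; cf.\ \cite{Milne}, I.7.3.1):
\begin{equation}\label{isog}
 \prod_\nu z(\phi_{X(K_\nu)})=\frac{\#X(K)_{\rm tors}\,\#\hat X(K)_{\rm tors}}{\#Y(K)_{\rm tors}\,\#\hat Y(K)_{\rm tors}}\cdot\frac{Q(\hat\phi)}{Q(\phi)}\cdot\frac{\#\Sha_{nd}(Y)[p^\infty]}{\#\Sha_{nd}(X)[p^\infty]}.
\end{equation}

\begin{lemma}\label{cyclic}
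Let $p$ be odd. There is a number field $K\ni\sqrt{-1}$, an elliptic curve $E/K$ with complex multiplication by $\Q(i)$, and a cyclic extension $F/K$ of degree $p$, such that
\[ \prod_\nu\,[E(K_\nu):\Tr E(F\otimes_KK_\nu)]=p^3. \]
\end{lemma}
\begin{proof}
Let $E_0$ be the curve $y^2=x^3-x$ over $\Q(i)$, and identify $T_pE_0$ with $\Z[i]\otimes\Z_p$. As $E_0$ has good reduction above $p$, the theory of complex multiplication shows that the inertia groups above $p$ generate all the units of this ring. Let $K$ be the fixed field of the stabiliser of the sublattice $\Z[pi]\otimes\Z_p$, and $E/K$ the corresponding isogenous curve. Some element of $G_K$ acts by $1+pi$, and so acts on $E[p]$ as a non-trivial unipotent matrix. By Chebotarev's theorem there is an infinite set $\Sigma$ of places $\nu$ with $\mu_p\subset K_\nu$ and $\#E(K_\nu)[p]=p$.

Let $S$ be a finite set of places containing the infinite places, those above $p$ and those of bad reduction, such that $\cO_{K,S}$ has trivial class group. For each $\nu\in\Sigma\setminus S$ choose a surjection $\chi_\nu:\cO_\nu^\times\to\Z/p\Z$. Since $\cO_{K,S}^\times$ is finitely generated, three of these, at $\nu_1,\nu_2,\nu_3$ say, have the same restriction to it. Then $\chi_{\nu_1}+\chi_{\nu_2}-2\chi_{\nu_3}$ is a character of $\prod_{\nu\notin S}\cO_\nu^\times$ which kills $\cO_{K,S}^\times$. By class field theory it defines a cyclic extension $F/K$ of degree $p$, split at $S$ and ramified exactly at the $\nu_j$.

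The trace is surjective at split places, and at unramified places of good reduction (\cite{Mazur}, Section 4). At $\nu=\nu_j$ the extension is totally ramified, the reduction is good and $\nu\nmid p$. So $E(K_\nu)$ and $E(F\otimes_KK_\nu)$ have the same finite pro-$p$ part, on which the trace is multiplication by $p$. The index is therefore $\#E(K_\nu)[p]=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
First let $p$ be odd, and take $E$ and $F/K$ as in Lemma \ref{cyclic}. Let $Y=\Res_{F/K}E$, and as in \cite{Stein} let $A$ be the kernel of the trace $Y\to E$. This is an abelian variety of dimension $p-1$, on which a generator $\tau$ of $\mathrm{Gal}(F/K)$ acts as $\zeta_p$. So it has complex multiplication by $M=\Q(\zeta_{4p})$, the restriction of the principal polarisation of $Y$ being compatible. We apply \eqref{isog} to the sum map $\phi:X=E\times A\to Y$, whose kernel is $E[p]$.

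On $K_\nu$-points, $\phi$ is the identity on the subgroup $A(K_\nu)$. On the quotients it is multiplication by $p$ from $E(K_\nu)$ to $\Tr Y(K_\nu)$. Thus
\[ z(\phi_{X(K_\nu)})=z([p]_{E(K_\nu)})\cdot[E(K_\nu):\Tr Y(K_\nu)]. \]
The first factor is $p^2$ at each complex place, $p^{-[K_\nu:\Q_p]}$ for $\nu\mid p$, and $1$ otherwise. These multiply to $1$, so the left side of \eqref{isog} is $p^3$.

We have $\hat Y=Y$ and $\hat A=Y/E$, and $\tau-1$ induces an isomorphism $Y/E\to A$. So $\hat X\cong X$, and the torsion factor in \eqref{isog} is a square. With these identifications, $\hat\phi\circ\phi$ is $p$ on $E$ and $\zeta_p-1$ on $A$. Hence
\[ \ord_p\bigl(Q(\phi)Q(\hat\phi)\bigr)=\rk_p(E)+\dim_{\Q_p(\zeta_p)}\mathcal X_p(A). \]
The first term is even. If $p\equiv3\pmod4$, so is the second, as $M\otimes\Q_p$ is a quadratic field extension of $\Q_p(\zeta_p)$. If $p\equiv1\pmod4$, then $M\otimes\Q_p$ is a product of two copies of $\Q_p(\zeta_p)$, exchanged by complex conjugation. The two components of $\mathcal X_p(A)$ have equal dimension: for the part coming from $\Sha$ this is \cite{Bell}, Lemma 11, and $A(K)\otimes\Q_p$ is free over $M\otimes\Q_p$. So the second term is again even.

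Finally $\Sha_{nd}(E)[p^\infty]$ and $\Sha_{nd}(Y)[p^\infty]=\Sha_{nd}(E/F)[p^\infty]$ have square order, by Cassels' theorem. So \eqref{isog} shows that $\#\Sha_{nd}(A)[p^\infty]$ is an odd power of $p$.

Now let $p=2$. Take $L=\Q(\sqrt2)$ and $M=L(\theta)$, where $\theta^2=-(2+\sqrt2)$. This is a cyclic quartic field in which $2$ is totally ramified, and $\fO=\fo[\theta]$. We have $d=5$, so $M$ is not exceptional. By Lemmas \ref{image} and \ref{pol}(ii), there is a principally polarised surface $A_0/K_0$ on which $\cO_M$ acts, with $\Z_2^\times\cdot\rho(G_{K_0})=\Gamma$. Identify $T_2A_0$ with $\fO$, and put $\fO'=\fo[4\theta]$. Let $K$ be the extension of $K_0(\sqrt{-1})$ fixed by the stabiliser of this sublattice, and $A\to A_0$ the corresponding isogeny of $2$-power degree over $K$. Then $\cO_L$ acts on $A$. The pullback of the principal polarisation has ideal $\mathfrak c=(4)$, in the notation of the proof of Lemma \ref{pol}, so it is $4$ times a principal polarisation.

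For $b\in\fo$, the element
\[ w_b=\frac{1+2b\theta}{1-2b\theta}=\frac{1+4b^2\theta^2+4b\theta}{1-4b^2\theta^2} \]
is a unit of $\fO'$ of norm $1$. Choose $\sigma_b\in G_{K_0}$ with $\rho(\sigma_b)\in\Z_2^\times w_b$. Then $N\rho(\sigma_b)$ is a square in $\Z_2^\times$, so $\sigma_b$ fixes $\sqrt{-1}$, and hence lies in $G_K$. Writing $x$ for the class of $4\theta$, we have
\[ A[2]=\fO'/2\fO'=(\fo/2\fo)[x]/(x^2), \]
and $\sigma_b$ acts as $1+bx$. The fixed spaces of $\sigma_1$ and $\sigma_{1+\sqrt2}$ have dimension $2$. Their product acts as $1+\sqrt2\,x$, with fixed space of dimension $3$. So Corollary \ref{half} applies, and a suitable quadratic twist of $A$ has the required properties.
\end{proof}

\end{document}
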